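# Closed rainbow sets of optimal order type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A colouring of $[\omega_2]^2$ is *$\mu$-bounded* if each colour is used at most $\mu$ times. A set $A$ is *rainbow* if the colouring is injective on $[A]^2$. A set of ordinals is *closed* if it contains its limit points below its supremum. The relation
$$\omega_2\to^{\rm poly}(\alpha\text{-cl})^2_{\mu\text{-bdd}}$$
says that every $\mu$-bounded colouring has a closed rainbow set of order type $\alpha$. With "st" in place of "cl", the set need only be stationary in its supremum.

**Previous results.**

- The main theorem of Garti and Zhang [GZ] is the consistency of $\omega_2\to^{\rm poly}(\omega_1\text{-st})^2_{\omega\text{-bdd}}$ from a huge cardinal. They also show that this relation does not follow from PFA. It refutes $\square_{\omega_1,\omega}$, so it requires a Mahlo cardinal.
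- The best results so far are due to Jakob and Zhang [JZ]. They obtain the stationary relation from a regular cardinal that is a stationary limit of weakly compact cardinals. They obtain $\omega_2\to^{\rm poly}(\omega_1\text{-cl})^2_{\omega\text{-bdd}}$ from a supercompact cardinal.
- Martin's Maximum (MM) gives closed rainbow sets of type $\omega_1$ for finite-to-one colourings [ACS]. It also does so when the order types of the colour classes have a common countable bound [GZ].
- For finite-to-one colourings, [GZ] reaches all closed order types below $\omega_1\cdot2=\omega_1+\omega_1$. It asks whether all types below $\omega_2$ are consistently attainable for 2-bounded colourings, and singles out $\omega_1\cdot 2$ as the first open case.

**New results.**

**Theorem A.** *If a regular stationary limit of weakly compact cardinals is consistent, then so is*
$$\mathrm{GCH}\ +\ \omega_2\to^{\rm poly}(\omega_1\cdot2\text{-cl})^2_{\omega\text{-bdd}}.$$

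**Theorem B.** *In ZFC, $\omega_2\not\to^{\rm poly}((\omega_1\cdot2+1)\text{-cl})^2_{2\text{-bdd}}$.*

Theorem A implies the main theorem of [GZ] and both of the above theorems of [JZ]. For closed sets, it replaces the supercompact by a hypothesis compatible with $V=L$, and it increases the order type. By Theorem B, this order type is the largest possible. Together the two theorems settle the question of [GZ] for every order type.

**Theorem C.** *MM implies the following.*

1. $\omega_2\to^{\rm poly}(\omega_1\text{-cl})^2_{\omega\text{-bdd}}$.
2. *For every $F:[\omega_2]^{<\omega}\to\omega_2$ there is an $F$-closed $X\subseteq\omega_2$ of order type $\omega_1$ such that $X\cap\omega_1$ is countable and $X$ contains a club in $\sup X$.*

Statement (2) is the Club Chang's Conjecture, introduced in the preprint [CS], which proposes a forcing construction for it. It implies that every $c:[\omega_2]^2\to\omega_1$ takes only countably many values on some closed set of type $\omega_1$. So under MM, Questions 5.1 and 5.2 of Todorcevic and Zhang [TZ] have negative answers for all $\kappa\ge\omega_2$.

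The exact consistency strength of the rainbow relations is not determined here.

## 2. Preliminaries and Theorem B

Let $S^2_0$ and $S^2_1$ be the sets of ordinals below $\omega_2$ of cofinality $\omega$ and $\omega_1$. We write $p[x]$ for the image of $x$ under $p$. For an equivalence relation $E$, a set is *$E$-free* if its elements are pairwise inequivalent.

A *system* is a sequence $\vec E=\langle E_\beta:\beta<\omega_2\rangle$ of equivalence relations on $\omega_2$ with countable classes, such that each $\alpha\ge\beta$ is $E_\beta$-equivalent only to itself. A set $A$ is *rainbow for $\vec E$* if it is $E_\beta$-free for every $\beta\in A$.

It suffices to prove the positive results for systems. Given an $\omega$-bounded $f$, let $\pi$ enumerate the club of $\delta$ such that every colour class meeting $[\delta]^2$ is contained in $[\delta]^2$. Two pairs from this club with the same colour have the same maximum (as in [ACS]). For $\alpha,\alpha'<\beta$, put $\alpha\,E_\beta\,\alpha'$ iff $f(\pi\alpha,\pi\beta)=f(\pi\alpha',\pi\beta)$. Then $\pi$ maps closed rainbow sets for $\vec E$ to closed rainbow sets for $f$.

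**Lemma 2.1.** *Let $E$ be an equivalence relation with countable classes, let $y$ be countable and $E$-free, and let $\operatorname{cf}\xi=\omega_1$. There is a club $c\subseteq\xi$ such that $y\cup c$ is $E$-free.*

*Proof.* Take a club $e\subseteq\xi$ of type $\omega_1$ that misses the classes of the members of $y$. Let $c$ be the set of $\alpha\in e$ such that $[\alpha']_E\cap e\subseteq\alpha$ for all $\alpha'\in e\cap\alpha$. ∎

**Proof of Theorem B.** Fix $\beta\in S^2_1$. Choose a continuous increasing chain $\langle x_\nu:\nu<\omega_1\rangle$ of countable sets with union $\beta$, such that $x_{\nu+1}$ contains all limit points of $x_\nu$. Choose pairwise disjoint stationary sets $\Sigma_\gamma\subseteq\omega_1$ for $\gamma\in S^2_1\cap\beta$. For $\nu\in\Sigma_\gamma$ put
$$\xi_\nu=\sup(x_\nu\cap\gamma),\qquad \eta_\nu=\sup x_\nu .$$
If these are distinct members of $x_{\nu+1}\setminus x_\nu$, give $\{\xi_\nu,\beta\}$ and $\{\eta_\nu,\beta\}$ the same colour. Do this for every $\beta\in S^2_1$, and make no other identifications. For fixed $\beta$ the sets $x_{\nu+1}\setminus x_\nu$ are disjoint, so the colouring is 2-bounded.

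Let $A$ be closed of type $\omega_1\cdot2+1$. Let $\beta=\max A$, and let $\gamma$ be the element of $A$ with index $\omega_1$. For club many $\nu$, both $\sup(x_\nu\cap\gamma)$ and $\sup x_\nu$ lie in $A\cap(x_{\nu+1}\setminus x_\nu)$, and $\sup x_\nu>\gamma$. Any such $\nu\in\Sigma_\gamma$ shows that $A$ is not rainbow. ∎

## 3. Adding closed rainbow sets

A family $\mathcal X$ of countable sets *guesses at $\xi$* if every club in $\xi$ has a subset belonging to $\mathcal X$. We use the following reflection principle.

> **GR.** Every $\mathcal X\subseteq[S^2_0]^{\le\omega}$ that guesses at $\omega_2$ also guesses at some $\xi\in S^2_1$.

**Proposition 3.1.** *Assume CH and GR. Let $\vec E$ be a system, and let $B\subseteq\omega_2$ be closed of type $\omega_1+1$. There is a subcomplete forcing $\mathbb P(\vec E,B)$ of size $2^{\aleph_2}$ that collapses $\omega_2$ and adds*

- *a closed $B'\subseteq B$ of type $\omega_1+1$, and*
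- *a closed $A\subseteq\omega_2^V\setminus(\max B+1)$ of type $\omega_1$,*

*such that $B'\cup A$ is $E_\beta$-free for every $\beta\in A$.*

We define the forcing here and prove subcompleteness in Section 4. CH and GR are assumed in both sections. For countable $y\subseteq\omega_2$ let
$$S(y)=\{\delta\in S^2_0: y\text{ is }E_\delta\text{-free}\}.$$

We begin with a version of Galvin's argument on intersections of clubs (see [BHM]). Let $\gamma=\max B$. By CH there is $\delta^*\in S^2_0$ outside all the nonstationary sets of the form $S(y)$ with $y\in[B]^{\le\omega}$. By Lemma 2.1 there is a club $c\subseteq B\cap\gamma$ in $\gamma$ such that $c\cup\{\gamma\}$ is $E_{\delta^*}$-free. Enumerate $c$ increasingly as $\langle b_\nu:\nu<\omega_1\rangle$, and put
$$y_\nu=\{b_\mu:\mu\le\nu\}\cup\{\gamma\}.$$
Each $S(y_\nu)$ contains $\delta^*$, so it is stationary.

**Lemma 3.2.** *There is a club $C^*\subseteq\omega_2\setminus(\gamma+1)$ such that $S(y_\nu\cup x)$ is stationary for all $\nu<\omega_1$ and all countable $x\subseteq C^*\cap S^2_0$.*

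*Proof.* It suffices to show, for each $\nu$, that
$$\mathcal X=\{x\in[S^2_0]^{\le\omega}:S(y_\nu\cup x)\text{ is nonstationary}\}$$
does not guess at $\omega_2$. Otherwise it guesses at some $\xi\in S^2_1$. By CH, choose $\delta\in S(y_\nu)$ outside $S(y_\nu\cup x)$ for all $x\in\mathcal X$ with $x\subseteq\xi$. Lemma 2.1 gives a club $e\subseteq\xi$ such that $y_\nu\cup e$ is $E_\delta$-free. Some $x\in\mathcal X$ is contained in $e$, contradicting the choice of $\delta$. ∎

A *stem* is an increasing continuous function $p$ into $C^*\cap S^2_0$, whose domain is $0$ or a countable successor ordinal, such that
$$y_\nu\cup p[\nu]\text{ is }E_{p(\nu)}\text{-free for all }\nu\in\operatorname{dom}p.$$

**Lemma 3.3.** *Let $\mathcal T$ be a rooted tree of height $\omega$ whose nodes $w$ are labelled with stems $p_w$, strictly increasing under inclusion along branches. Suppose that for every node $w$,*
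$$\mathcal X_w=\{\operatorname{ran}(p_{w'}\setminus p_w):w'\text{ is an immediate successor of }w\}$$
*guesses at $\omega_2$. Then for every $\nu<\omega_1$ there is an infinite branch such that, if $p$ is the union of its labels and $\delta=\sup\operatorname{ran}p$, the set $y_\nu\cup\operatorname{ran}p$ is $E_\delta$-free.*

*Proof.* Let $w_0$ be the root. By Lemma 3.2, choose $K\prec H_\Theta$, with $\Theta$ large, containing the labelled tree and such that
$$\delta=K\cap\omega_2\in S(y_\nu\cup\operatorname{ran}p_{w_0}).$$
Fix $\langle\eta_n:n<\omega\rangle$ cofinal in $\delta$.

Suppose that $w_n\in K$ and that $z=y_\nu\cup\operatorname{ran}p_{w_n}$ is $E_\delta$-free. The family $\{x\in\mathcal X_{w_n}:\min x>\eta_n\}$ belongs to $K$ and guesses at $\omega_2$. By GR, it guesses at some $\xi\in S^2_1\cap K$. By Lemma 2.1, it has a member $x\subseteq\xi$ such that $z\cup x$ is $E_\delta$-free. By CH, $[\xi]^{\le\omega}\subseteq K$. So $x$ comes from an immediate successor $w_{n+1}\in K$ of $w_n$.

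The ranges of the labels of the $w_n$ have union cofinal in $\delta$, so this branch is as required. ∎

In this lemma $\delta\in C^*\cap S^2_0$. Hence, if $\operatorname{dom}p=\nu$, then $p\cup\{(\nu,\delta)\}$ is a stem.

**Lemma 3.4.** *If $p$ is a stem, $\operatorname{dom}p\le\nu<\omega_1$, and $C\subseteq\omega_2$ is a club, then there is a stem $q\supseteq p$ with domain $\nu+1$ and $\operatorname{ran}(q\setminus p)\subseteq C$.*

*Proof.* Induct on $\nu$. If $\nu$ is zero or a successor, first extend $p$ inside $C$ to a stem $p'$ with domain $\nu$. Then append a large enough member of $C\cap C^*\cap S(y_\nu\cup\operatorname{ran}p')$.

If $\nu$ is a limit, take an increasing sequence $\langle\nu_n\rangle$ cofinal in $\nu$ with $\nu_0\ge\operatorname{dom}p$. Consider the tree with root $p$ whose level $n+1$ consists of the stems with domain $\nu_n+1$ that extend $p$ inside $C$. By the induction hypothesis, Lemma 3.3 applies. It gives the required stem, since $C$ is closed. ∎

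Let $\mathbb Q$ consist of the pairs $(p,C)$, where $p$ is a stem and $C\subseteq\omega_2$ is a club. Put $(q,D)\le(p,C)$ if $q\supseteq p$, $D\subseteq C$, and $\operatorname{ran}(q\setminus p)\subseteq C$. Let $\lambda=2^{\aleph_2}$ and
$$\mathbb P=\mathbb P(\vec E,B)=\mathbb Q\times\operatorname{Col}(\omega_1,\lambda).$$
Both the size and the density of $\mathbb P$ are $\lambda$.

By Lemma 3.4, the union $a$ of the generic stems is an increasing continuous function on $\omega_1$. Every ground model club in $\omega_2$ contains a tail of its range. Put $A=\operatorname{ran}a$.

Granting subcompleteness, $\omega_1$ is preserved. In the extension, Lemma 2.1 gives clubs $d_\nu\subseteq\omega_1$ such that $y_\nu\cup a[\nu]\cup\{b_\mu:\mu\in d_\nu\}$ is $E_{a(\nu)}$-free. Let $d$ be their diagonal intersection, and put $B'=\{b_\mu:\mu\in d\}\cup\{\gamma\}$. For $\mu\in d$ and any $\nu$, either $b_\mu\in y_\nu$ or $\mu\in d_\nu$. So $B'\cup A$ is $E_{a(\nu)}$-free, as Proposition 3.1 requires.

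## 4. Subcompleteness

We recall Jensen's definitions [J]. A transitive $\mathrm{ZFC}^-$ structure $\bar N$ is *full* if, for some $\zeta>0$, $L_\zeta(\bar N)\models\mathrm{ZFC}^-$ and every $f:x\to\bar N$ in $L_\zeta(\bar N)$ with $x\in\bar N$ has range in $\bar N$. Here $L_\zeta(\bar N)$ is built over the structure $\bar N$, including its predicate.

A forcing $\mathbb P$ of density $\lambda$ is *subcomplete* if the following holds for all sufficiently large $\theta$. Suppose that

- $H_\theta\subseteq N=(L_\tau[I],\in,I)\models\mathrm{ZFC}^-$, with $\theta<\tau$;
- $\sigma:\bar N\prec N$, where $\bar N$ is countable, transitive and full;
- $\sigma(\bar\theta,\bar{\mathbb P},\bar s)=(\theta,\mathbb P,s)$, and $\bar G$ is $\bar{\mathbb P}$-generic over $\bar N$.

Then some condition forces that there is $\sigma':\bar N\prec N$ such that

1. $\sigma'(\bar\theta,\bar{\mathbb P},\bar s)=(\theta,\mathbb P,s)$;
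2. $\sigma'[\bar G]\subseteq\dot G$;
3. $\operatorname{Hull}^N(\lambda\cup\operatorname{ran}\sigma')=\operatorname{Hull}^N(\lambda\cup\operatorname{ran}\sigma)$.

Fix such data for our $\mathbb P$, and let
$$Y=\operatorname{Hull}^N(\lambda\cup\operatorname{ran}\sigma)=\{\sigma(f)(i):f\in\bar N\text{ is a function on }\bar\lambda,\ i<\lambda\},$$
where $\sigma(\bar\lambda)=\lambda$. Note that $\mathcal P(\omega_2)\subseteq Y$.

A finite partial elementary map $v$ from $\bar N$ to $Y$ *answers* $(x,y)\in\bar N\times Y$ if $x\in\operatorname{dom}v$ and $y=g(i)$ for some function $g\in\operatorname{ran}v$ and some $i<\omega_1$. The next lemma adapts Jensen's liftup and transfer method [J].

**Lemma 4.1.** *There is a family $\mathcal U$ of finite partial elementary maps from $\bar N$ to $Y$ such that:*

- *$\mathcal U$ is closed under restrictions and contains every finite restriction of $\sigma$;*
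- *for every $u\in\mathcal U$ and $(x,y)\in\bar N\times Y$, some $v\supseteq u$ in $\mathcal U$ answers $(x,y)$.*

*Proof.* Let $\bar{\mathfrak A}=L_\zeta(\bar N)$ witness fullness. All subsets of $\bar\lambda^n$ and all functions $\bar\lambda\to\bar N$ that lie in $\bar{\mathfrak A}$ lie in $\bar N$. So we can form the possibly ill-founded ultrapower $\mathfrak A$ of $\bar{\mathfrak A}$ by the extender derived from $\sigma$. Its elements are classes $[f,i]$, where $f\in\bar{\mathfrak A}$ is a function on $\bar\lambda$ and $i<\lambda$. Coding tuples by Gödel pairing, Łoś's theorem gives
$$\mathfrak A\models\varphi([f_1,i_1],\dots,[f_n,i_n])\iff \vec\imath\in\sigma\big(\{\vec\xi:\bar{\mathfrak A}\models\varphi(f_1(\xi_1),\dots,f_n(\xi_n))\}\big).$$
The same holds for $\mathfrak A_0=\{[f,i]:i<\omega_1\}$, so $\mathfrak A_0\prec\mathfrak A$.

For $f\in\bar N$, identify $[f,i]$ with $\sigma(f)(i)$. The constant function with value $\bar N$ then represents the structure $Y$, and the members of $Y$ in $\mathfrak A_0$ form the set $Y_0=\{\sigma(f)(i):f\in\bar N,\ i<\omega_1\}$. In particular, $\mathfrak A$ is an $\omega$-model. By CH, $H_{\omega_1}\subseteq Y_0$, so the countable structure $\bar N$ itself belongs to $\mathfrak A_0$. Thus $\mathfrak A$ correctly computes the set $U_0$ of finite partial elementary maps from $\bar N$ to $Y$, and the relation "answers".

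Inside $\mathfrak A$, define a decreasing sequence $U_\alpha$ by taking intersections at limits and setting
$$U_{\alpha+1}=\{u\in U_\alpha:\text{every }(x,y)\text{ is answered by some }v\supseteq u\text{ in }U_\alpha\}.$$
Each $U_\alpha$ is closed under restrictions. Let $\mathcal U$ consist of the maps that lie in every $U_\alpha$, together with those that lie in $U_\alpha$ for some ill-founded ordinal $\alpha$ of $\mathfrak A$.

For maps of the first kind, the extension property follows from Collection in $\mathfrak A$. If $u\in U_\alpha$ with $\alpha$ ill-founded, choose an ill-founded $\beta<\alpha$ and use $u\in U_{\beta+1}$.

Each $u\in U_0\setminus\mathcal U$ has a well-founded rank $\rho(u)$, defined by $u\in U_{\rho(u)}\setminus U_{\rho(u)+1}$. Suppose some finite restriction $u$ of $\sigma$ is not in $\mathcal U$, and choose one of least rank. Since $u\in\mathfrak A_0\prec\mathfrak A$, some $(x,y)\in\bar N\times Y_0$ is answered by no extension of $u$ in $U_{\rho(u)}$. But by the definition of $Y_0$, it is answered by a finite restriction $v\supseteq u$ of $\sigma$. Then $\rho(v)<\rho(u)$, a contradiction. ∎

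Let $\varepsilon=\omega_1^{\bar N}$. Each $u\in\mathcal U$ extends to a total elementary embedding of $\bar N$ into $N$, and such an embedding fixes the ordinals below $\varepsilon$. From now on we consider only those $u\in\mathcal U$ that send $\bar\theta,\bar{\mathbb P},\bar s$ to $\theta,\mathbb P,s$.

Let $\bar a:\varepsilon\to\omega_2^{\bar N}$ be the union of the stems in $\bar G$. Suppose that $\nu<\varepsilon$ is a successor and $\bar a{\restriction}\nu\in\operatorname{dom}u$. Call $(u,\nu)$ *safe* if, for every club $C\subseteq\omega_2$, there are $v\supseteq u$ in $\mathcal U$ and $\bar C\in\operatorname{dom}v$ such that
$$\bar a[\varepsilon\setminus\nu]\subseteq\bar C\quad\text{and}\quad v(\bar C)\subseteq C.\tag{$*$}$$

**Lemma 4.2.** *For every $u$ and every $\mu<\varepsilon$ there is a safe pair $(u',\nu)$ with $u'\supseteq u$ and $\nu>\mu$.*

*Proof.* For a stem $p$ with successor domain $\nu<\varepsilon$, put $u_p=u\cup\{(\bar a{\restriction}\nu,p)\}$. If $u_p\in\mathcal U$ and $(u_p,\nu)$ is not safe, let $C_p$ be a club witnessing this. Otherwise let $C_p=\omega_2$. By CH,
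$$C=\{\beta<\omega_2:\beta\in C_p\text{ for all such }p\text{ with }\max\operatorname{ran}p<\beta\}$$
is a club.

Since $C\in Y$, there are $v\supseteq u$ in $\mathcal U$, $\bar g\in\operatorname{dom}v$ and $i<\omega_1$ with $C=v(\bar g)(i)$. In $\bar N$, let $\bar D$ be the intersection of those $\bar g(j)$, $j<\varepsilon$, that are clubs in $\omega_2^{\bar N}$. This is a club in $\bar N$. By genericity there is a successor $\nu>\mu$ with $\bar a[\varepsilon\setminus\nu]\subseteq\bar D$.

Put $\bar C=\bar D\setminus(\bar a(\nu-1)+1)$. Extend $v$ within $\mathcal U$ so that its domain contains $\bar C$ and $\bar a{\restriction}\nu$, and let $p=v(\bar a{\restriction}\nu)$. Then $u_p\subseteq v$, and by elementarity
$$v(\bar C)\subseteq C\setminus(\max\operatorname{ran}p+1)\subseteq C_p.$$
So $C_p$ does not witness a failure of safety, and therefore $(u_p,\nu)$ is safe. ∎

**Proof that $\mathbb P$ is subcomplete.** Enumerate $\bar N$ as $\{x_n:n<\omega\}$. Fix $\langle\varepsilon_n\rangle$ cofinal in $\varepsilon$, and fix a safe pair $(u_0,\nu_0)$. Let $\mathcal T$ be the tree of finite sequences $(u_0,\nu_0),\dots,(u_n,\nu_n)$ of safe pairs such that, for $k<n$,
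$$u_{k+1}\supseteq u_k,\qquad \nu_{k+1}>\max(\nu_k,\varepsilon_k),\qquad u_{k+1}\text{ answers }(x_k,\sigma(x_k)).$$
Label such a node with the stem $p_n=u_n(\bar a{\restriction}\nu_n)$.

This tree satisfies the hypothesis of Lemma 3.3. Given a node and a club $C$, take $v\supseteq u_n$ and $\bar C$ as in $(*)$. Extend $v$ to answer $(x_n,\sigma(x_n))$, and then use Lemma 4.2 to obtain $(u_{n+1},\nu_{n+1})$. Since $\bar a[\nu_{n+1}\setminus\nu_n]\subseteq\bar C$, elementarity gives $\operatorname{ran}(p_{n+1}\setminus p_n)\subseteq C$.

Apply Lemma 3.3 with $\nu=\varepsilon$, and let $\sigma'=\bigcup_nu_n$ along the resulting branch. Then $\sigma':\bar N\prec N$ satisfies (1). It satisfies (3) because $\operatorname{ran}\sigma'\subseteq Y$ and $\operatorname{ran}\sigma\subseteq\operatorname{Hull}^N(\omega_1\cup\operatorname{ran}\sigma')$.

The union of the labels is $\sigma'\circ\bar a$. If $\delta$ is the supremum of its range, then $q=(\sigma'\circ\bar a)\cup\{(\varepsilon,\delta)\}$ is a stem. Write $\bar G=\bar G_0\times\bar G_1$. For $(\bar p,\bar C)\in\bar G_0$, we have $\sigma'(\bar p)\subseteq q$, and the remaining values of $q$ lie in $\sigma'(\bar C)$; for the value $\delta$ this uses closure. Hence
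$$\Big(\big(q,\textstyle\bigcap_{(\bar p,\bar C)\in\bar G_0}\sigma'(\bar C)\big),\ \bigcup\sigma'[\bar G_1]\Big)$$
is a lower bound of $\sigma'[\bar G]$, and it forces (2). This completes the proof of Proposition 3.1. ∎

## 5. Proof of Theorem A

We use the following results of Jensen [J]; see also [FS, §2.2] for the formulation.

- Countably closed forcings are subcomplete, and subcomplete forcings add no reals.
- Let $\langle\mathbb B_\alpha\rangle$ be a revised countable support (RCS) iteration with nontrivial subcomplete iterands, in which $\mathbb B_{\alpha+1}$ forces $|\mathbb B_\alpha|\le\aleph_1$. Then every $\mathbb B_\beta$ is subcomplete, and every quotient $\mathbb B_\beta/G_\alpha$ is subcomplete in $V[G_\alpha]$.

**Lemma 5.1.** *Assume CH.*

(a) *If $\mathcal X\subseteq[S^2_0]^{\le\omega}$ guesses at $\omega_2$, then it guesses at $\omega_2^V$ after any countably closed forcing.*

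(b) *If a family of countable sets guesses at $\xi$, where $\operatorname{cf}\xi=\omega_1$, then it still does so after any subcomplete forcing.*

*Proof.* In (b), pulling back along a continuous increasing cofinal map, we may assume $\xi=\omega_1$. Let $\mu=\omega_2$ in (a) and $\mu=\omega_1$ in (b). Let $r$ force that $\dot D$ is a club in $\mu$.

Take a continuous chain $\langle K_i:i<\mu\rangle$ of elementary submodels of a large $H_\Theta$, of size less than $\mu$ and containing these data, with $K_i\cap\mu\in\mu$ and $\langle K_j:j\le i\rangle\in K_{i+1}$. In (b), also put into $K_0$ a cardinal $\theta$ and a full structure $N$ as in the definition of subcompleteness. (Take $I\subseteq|H_\theta|$ coding $H_\theta$, and $\tau=|H_\theta|^+$.) Let $C$ be the club of limit $i$ with $K_i\cap\mu=i$, and let $C'$ be its set of points of cofinality $\omega$.

We prove the following by induction on $i$.

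> If $j\le i$, $r'\le r$ lies in $K_{j+1}$, and $x\subseteq C'\cap(j,i]$ is countable, then some $r''\le r'$ in $K_{i+1}$ forces $x\subseteq\dot D$.

Applying this to a member of the family that is contained in $C$ proves the lemma.

We may assume $x\in K_{i+1}$. In (a) this holds by CH, and in (b) we enlarge $x$ to $C'\cap(j,i]$. So by elementarity it suffices to find $r''$ in $V$. If $x$ is empty there is nothing to do, and if $\sup x<i$ the induction hypothesis applies.

Otherwise $i\in C'$. Using the induction hypothesis, choose $j=j_0<j_1<\cdots$ cofinal in $i$ and decreasing conditions $r_n\in K_{j_n+1}$, with $r_0=r'$, such that $r_{n+1}$ forces $x\cap(j_n,j_{n+1}]\subseteq\dot D$ and forces some specific ordinal of $(j_n,i)$ into $\dot D$. In (a), any lower bound of the $r_n$ works.

In (b), arrange also that the $r_n$ generate a $K_i$-generic filter. The transitive collapse of $K_i\cap N$ is full. Apply subcompleteness to this filter, with $s=(r',\dot D)$. The embedding $\sigma'$ fixes all ordinals below $i$. So the resulting condition forces that $r'\in\dot G$, and that $\dot D$ contains every ordinal below $i$ that some $r_n$ forces into $\dot D$. Since $\dot D$ is closed, a common extension of this condition and $r'$ forces $x\subseteq\dot D$. ∎

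The hypothesis of Theorem A relativizes to $L$, so assume $V=L$. Let $\kappa$ be regular, and suppose that the set $W$ of weakly compact cardinals below $\kappa$ is stationary. Fix a $\diamondsuit_\kappa(W)$-sequence $\langle Z_\gamma:\gamma\in W\rangle$ guessing subsets of $V_\kappa$.

Define an RCS iteration $\langle\mathbb B_\alpha:\alpha\le\kappa\rangle$ as follows.

- Suppose that $\alpha\in W$, that GR holds in $V[G_\alpha]$, and that $Z_\alpha$ codes a $\mathbb B_\alpha$-name whose value is a pair $(\vec E,B)$ as in Proposition 3.1. Then force with $\mathbb P(\vec E,B)$.
- Otherwise force with $\operatorname{Col}(\omega_1,\max(\aleph_2,|\mathbb B_\alpha|))$.

For Mahlo $\gamma\le\kappa$, the earlier algebras have size less than $\gamma$, and direct limits are taken at inaccessibles. So $\mathbb B_\gamma$ is $\gamma$-c.c., we may take $\mathbb B_\gamma=\bigcup_{\alpha<\gamma}\mathbb B_\alpha\subseteq V_\gamma$, and $\gamma=\omega_2$ in $V[G_\gamma]$. By induction, Jensen's theorem applies, and CH holds at every stage. Counting names shows that GCH holds in the final model $V[G]$.

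The next argument is modelled on Baumgartner's proof of stationary reflection [B].

**Lemma 5.2.** *GR holds in $V[G_\gamma]$ for every $\gamma\in W$.*

*Proof.* Let $b_0$ force that $\dot{\mathcal X}\subseteq[S^2_0]^{\le\omega}$ guesses at $\gamma$. Let $\Delta\subseteq V_\gamma$ be the set of triples $(\alpha,b,\dot x)$ such that:

- $\alpha<\gamma$, $b$ is a condition in $\mathbb B_\alpha$, and $\dot x$ is a nice $\mathbb B_\alpha$-name for a subset of $\alpha$;
- $b$ forces in $\mathbb B_\alpha$ that $\dot x$ is a countable set of ordinals of cofinality $\omega$;
- $b$ forces in $\mathbb B_\gamma$ that $\dot x\in\dot{\mathcal X}$.

By the chain condition, the following holds.

> For every club $C\subseteq\gamma$ and every condition $b'\le b_0$, there is $(\alpha,b,\dot x)\in\Delta$ with $b\le b'$ and $b\Vdash_{\mathbb B_\alpha}\dot x\subseteq C\cap\alpha$.

This statement is $\Pi^1_1$ over $(V_\gamma,\in,\Delta,\langle\mathbb B_\alpha:\alpha<\gamma\rangle,b_0)$. Let $\xi\le\gamma$ be the least Mahlo cardinal with $b_0\in V_\xi$ such that it holds for the restriction of this structure to $V_\xi$. Mahloness is $\Pi^1_1$, and weakly compact cardinals are $\Pi^1_1$-indescribable. So $\xi\notin W$, and in particular $\xi<\gamma$.

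Suppose $b_0\in G_\gamma$. Then
$$\mathcal X'=\{\dot x^{G_\xi}:(\alpha,b,\dot x)\in\Delta\cap V_\xi,\ b\in G_\xi\}$$
is a subfamily of $\mathcal X$. It guesses at $\xi=\omega_2$ in $V[G_\xi]$, because every club there contains a ground model club.

Stage $\xi$ is a countably closed collapse. By Lemma 5.1(a), $\mathcal X'$ guesses at $\xi$ in $V[G_{\xi+1}]$, where $\operatorname{cf}\xi=\omega_1$. By Lemma 5.1(b), it still does so in $V[G_\gamma]$. ∎

Now let $\vec E$ be a system in $V[G]$, and let $B\subseteq\kappa$ be closed of type $\omega_1+1$. Code nice names for $\vec E$ and $B$ by a set $Z\subseteq V_\kappa$. By the chain condition, for all $\gamma\in W$ in some ground model club, $Z\cap V_\gamma$ codes a $\mathbb B_\gamma$-name for $(\vec E{\restriction}\gamma,B)$. The equivalence classes are countable already in $V[G_\gamma]$, since $\omega_1$ is preserved. Choose such a $\gamma$ with $Z_\gamma=Z\cap V_\gamma$. By Lemma 5.2, stage $\gamma$ adds sets $B'$ and $A$ as in Proposition 3.1.

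Apply this first with $B=\omega_1+1$. It gives a closed rainbow set $A_0$ of type $\omega_1$. Let $\gamma_0=\sup A_0$. By Lemma 2.1, there is an $E_{\gamma_0}$-free club $c\subseteq A_0$ in $\gamma_0$. Then $c\cup\{\gamma_0\}$ is a closed rainbow set of type $\omega_1+1$.

Apply it again with $B=c\cup\{\gamma_0\}$. The resulting set $B'\cup A$ is closed and rainbow, and its order type is $\omega_1+1+\omega_1=\omega_1\cdot2$. This proves Theorem A. ∎

## 6. MM implies the Club Chang's Conjecture

Assume MM from now on. Let $H=H_{\omega_3}$, and fix large regular cardinals $\theta\ll\chi$. A *model* is a countable elementary submodel of $H_\theta$ or $H_\chi$, each equipped with a well-ordering.

An ordinal $\delta<\omega_2$ is *good for* a set $X$ if $g(\delta)\in X$ for every $g:\omega_2\to\omega_1$ in $X$. This depends only on $X\cap H$. If $X$ is a model, then
$$X(\delta)=\{g(\delta):g\in X\text{ is a function on }\omega_2\}$$
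is a model containing $X\cup\{\delta\}$. If $\delta$ is good for $X$, then $X(\delta)\cap\omega_1=X\cap\omega_1$.

We use four known consequences of MM.

- **(M1)** The nonstationary ideal on $\omega_1$ is $\aleph_2$-saturated [FMS].
- **(M2)** Unboundedly many $\delta<\omega_2$ are good for any given model $X$. This is the strong Chang's conjecture ([FMS] and [Sh, XII §2]). By composing with an enumeration, every unbounded subset of $\omega_2$ that belongs to $X$ has unboundedly many members good for $X$.
- **(M3)** Any $\aleph_1$ stationary subsets of $\omega_1$ have pairwise disjoint stationary subsets. This already follows from $\mathrm{MA}_{\aleph_1}$ ([BHM] and [Ta]).
- **(M4)** If a forcing preserves stationary subsets of $\omega_1$, then there is an $M$-generic filter on it for some $M\prec H_\chi$ of size $\aleph_1$ that includes $\omega_1$ and contains any prescribed parameters [W, proof of Theorem 2.53].

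Let $\mathbb N$ be the following version of Namba forcing. A condition is a tree $R$ of finite increasing sequences from $\omega_2$ with a trunk, such that every node extending the trunk has $\aleph_2$ immediate successors. This forcing preserves stationary subsets of $\omega_1$ [Sh, XI]. Write $R[s]$ for the set of nodes of $R$ comparable with $s$.

Say that $R$ *seals* a dense open set $D$ if every branch of $R$ has an initial segment $s$ with $R[s]\in D$. This passes to stronger conditions. It remains true in forcing extensions, by absoluteness of well-foundedness.

**Lemma 6.1.** *For every dense open $D$, every $R\in\mathbb N$ has an extension with the same trunk that seals $D$.*

*Proof.* This is the usual rank argument. Call a node $s$ extending the trunk *fine* if some condition below $R[s]$ with trunk $s$ seals $D$. A node with $\aleph_2$ fine immediate successors is fine. So if the trunk is not fine, we can prune $R$ to a condition with no fine nodes. But the trunk of any stronger condition in $D$ is fine, a contradiction. ∎

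A *labelled condition* is a tree $T\in\mathbb N$ together with countable sets $X_t\subseteq H$, for $t\in T$, increasing along branches. For a branch $b$ put $X_b=\bigcup_nX_{b\restriction n}$. For $S\subseteq\omega_2$, the labelled condition is *$S$-bad* if it has no branch $b\in V$ such that $\sup b$ belongs to $S$ and is good for $X_b$.

Let $\Sigma\subseteq\omega_1$ be stationary. In the extension by $\mathbb N$, with generic branch $b$, let $\mathcal B(S,\Sigma)$ be the family of all $X_b$ with $X_b\cap\omega_1\in\Sigma$ that come from an $S$-bad labelled condition of $V$ having $b$ as a branch.

Say that $\Sigma$ *supports* $S$ if some condition forces that $\mathcal B(S,\Sigma)$ is nonstationary in $[H]^\omega$. Call $S$ *large* if every stationary subset of $\omega_1$ has a stationary subset that supports $S$.

**Lemma 6.2.** *If $\omega_2=\bigcup_{i<\omega_1}S_i$, then some $S_i$ is large.*

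*Proof.* Otherwise choose stationary sets $\Sigma_i\subseteq\omega_1\setminus(i+1)$ such that no stationary subset of $\Sigma_i$ supports $S_i$. By (M3) we may assume that they are pairwise disjoint. Let $\Sigma^*$ be the complement of their union. In the extension by $\mathbb N$, put
$$\mathcal B=\bigcup_{i<\omega_1}\mathcal B(S_i,\Sigma_i)\ \cup\ \{Z\in[H]^\omega:Z\cap\omega_1\in\Sigma^*\}.$$
By Fodor's lemma, every stationary $\Sigma\in V$ meets $\Sigma^*$ or some $\Sigma_i$ in a stationary set. Hence $\{Z\in\mathcal B:Z\cap\omega_1\in\Sigma\}$ is stationary.

Follow $\mathbb N$ by the usual forcing that shoots a continuous $\omega_1$-chain with union $H$ through $\mathcal B$, using countable initial segments. This forcing preserves the stationarity of every $\Sigma$ for which $\{Z\in\mathcal B:Z\cap\omega_1\in\Sigma\}$ is stationary [FJ]. So (M4) applies to the two-step iteration.

Interpret the names for the branch and the chain by the resulting filter. We obtain, in $V$, a sequence $b$ and a continuous chain $\langle Z_j:j<\omega_1\rangle$ of countable sets whose union includes $\omega_1$. Whenever $Z_j\cap\omega_1\in\Sigma_i$, we have $Z_j=X_b$ for some $S_i$-bad labelled condition having $b$ as a branch.

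Let $\delta=\sup b$, and fix $i$ with $\delta\in S_i$. For club many $j$, we have $Z_j\cap\omega_1=j$ and $\delta$ is good for $Z_j$. Any such $j\in\Sigma_i$ contradicts $S_i$-badness. ∎

Fix a model $X_0\prec H_\theta$, and let $\varepsilon=X_0\cap\omega_1$. Let $\mathbb C$ consist of the pairs $(X,p)$ such that

- $X$ is a model with $X_0\subseteq X\prec H_\theta$ and $X\cap\omega_1=\varepsilon$;
- $p\subseteq X\cap\omega_2$ is closed and has a maximum.

A stronger condition enlarges $X$ and end-extends $p$.

**Lemma 6.3.** *Let $N\prec H_\chi$ be a model containing $\mathbb C$ and a condition $q=(X,p)$. Let $S\in X$ be large, and let $D_n\in N$, for $n<\omega$, be dense in $\mathbb C$. Then there are a model $N'\supseteq N$ with $N'\cap\omega_1=N\cap\omega_1$ and a decreasing sequence of conditions $(X^n,p^n)\in D_n\cap N'$ below $q$ that has a lower bound with second coordinate*
$$\textstyle\bigcup_np^n\cup\{\delta\},\qquad\text{where }\delta=\sup\bigcup_np^n\in S\setminus\bigcup_np^n.$$

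*Proof.* By (M1), $X$ contains an $\omega_1$-sequence of sets supporting $S$ whose diagonal union contains a club. So some $\Sigma\in X$ with $\varepsilon\in\Sigma$ supports $S$. Choose $R^*,\dot F\in X$ such that $R^*$ forces that $\dot F:H^{<\omega}\to H$ and that no member of $\mathcal B(S,\Sigma)$ is closed under $\dot F$. Let $t^*$ be the trunk of $R^*$.

We build $T\le R^*$ with trunk $t^*$. To each node $t\supseteq t^*$ we attach

- a model $N_t\supseteq N$ with $N_t\cap\omega_1=N\cap\omega_1$;
- a condition $q_t=(X_t,p_t)\in\mathbb C\cap N_t$;
- a condition $R_t\in\mathbb N\cap X_t$ with trunk $t$;
- an enumeration $\langle O^t_k:k<\omega\rangle$ of the dense open subsets of $\mathbb N$ that lie in $X_t$.

Start with $N$, $q$ and $R^*$. Suppose $t$ has length $|t^*|+n$. The set
$$\{\alpha>\max p_t:\ t^\frown\alpha\in R_t\text{ and }\alpha\text{ is good for }X_t\}$$
is unbounded by (M2), and it belongs to $N_t$. By (M2) again, unboundedly many of its members $\alpha$ are good for $N_t$. For each of these, put $s=t^\frown\alpha$ into $T$ and let $N_s=N_t(\alpha)$. Choose $q_s\in D_n\cap N_s$ below $(X_t(\alpha),p_t\cup\{\alpha\})$. By Lemma 6.1 in $X_s$, choose $R_s\le R_t[s]$ with trunk $s$ that seals $O^{t'}_k$ for all $t^*\subseteq t'\subseteq t$ and $k\le n$.

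Then $T\in\mathbb N$, and $T[t]\le R_t$ for all $t\supseteq t^*$ in $T$. Put $X_t=X$ for nodes below the trunk.

We claim that $T$ forces $X_b\cap H$ to be closed under $\dot F$, where $b$ is the generic branch. Let $\vec x$ be a finite tuple from $X_b\cap H$. The dense open set of conditions deciding $\dot F(\vec x)$ belongs to $X_b$, so it is sealed by $R_s$ for some $s\subseteq b$. Thus $R_s[s']$ decides $\dot F(\vec x)$ for some $s'$ with $s\subseteq s'\subseteq b$. This condition is weaker than $T[s']$, so it is in the generic filter. It also lies in $X_{s'}$, and therefore so does the decided value. This proves the claim.

Since $X_b\cap\omega_1=\varepsilon\in\Sigma$, the choice of $R^*$ and $\dot F$ shows that $(T,\langle X_t\cap H\rangle)$ is not $S$-bad. So $T$ has a branch $b\in V$ such that $\delta=\sup b$ lies in $S$ and is good for the model $X_b$. By construction, $\delta$ is the strict supremum of the union $p_b$ of the sets $p_t$ along $b$. Hence $(X_b(\delta),p_b\cup\{\delta\})$ is a lower bound of the conditions $q_t$ along $b$. Let $N'$ be the union of the $N_t$ along $b$. ∎

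By Lemma 6.2, $\omega_2$ is large. So by Lemma 6.3 and induction on $\nu<\omega_1$, the conditions with $\operatorname{otp}p>\nu$ are dense. Thus $\mathbb C$ adds a closed set with increasing enumeration $\langle\alpha_\nu:\nu<\omega_1\rangle$.

**Lemma 6.4.** *If $(X,p)\in\mathbb C$, $S\in X$ is large, and $\Sigma\subseteq\omega_1$ is stationary, then $(X,p)$ forces that $\{\nu\in\Sigma:\alpha_\nu\in S\}$ is stationary. In particular, $\mathbb C$ preserves stationary subsets of $\omega_1$.*

*Proof.* Let $q\le(X,p)$, and let $\dot C$ name a club in $\omega_1$. Take a model $N$ containing $\mathbb C,q,\dot C$ with $\nu=N\cap\omega_1\in\Sigma$, and fix $\langle\nu_n\rangle$ cofinal in $\nu$. Let $D_n$ be the set of conditions that decide $\min(\dot C\setminus\nu_n)$ and whose closed part has type greater than $\nu_n$.

Apply Lemma 6.3. The order types and the decided values lie in $N'$, so they are below $\nu$. The lower bound therefore forces $\nu\in\dot C$ and $\alpha_\nu=\delta\in S$. ∎

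**Proof of Theorem C(2).** Choose $X_0$ containing $F$. By MM, there is a filter on $\mathbb C$ whose closed parts have arbitrarily large countable order types. The union $X^*$ of its models is an elementary submodel of $H_\theta$ with $X^*\cap\omega_1=\varepsilon$, and it includes a closed subset of $\omega_2$ of type $\omega_1$.

For $\alpha\in X^*\cap\omega_2$, the set $X^*\cap\alpha$ injects into $\varepsilon$. So $X^*\cap\omega_2$ has type $\omega_1$, and the closed subset is cofinal in it. Thus $X^*\cap\omega_2$ is as required. ∎

## 7. Proof of Theorem C(1)

Let $\vec E$ be a system, and choose $X_0$ containing it. Let $J$ be the ideal of subsets of $\omega_2$ that are covered by $\aleph_1$ sets that are not large. It is closed under unions of size $\aleph_1$, and it is proper by Lemma 6.2. Every set outside $J$ is large.

For finite $a\subseteq\omega_2$, let $S_a=\{\delta<\omega_2:a\text{ is }E_\delta\text{-free}\}$. If $S_a\notin J$, put
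$$O(a)=\{\xi:S_{a\cup\{\xi\}}\in J\}\ \cup\bigcup_{\alpha,\beta\in a}[\alpha]_{E_\beta}.$$
This set is countable. Otherwise, take $\aleph_1$ ordinals $\xi$ with $S_{a\cup\{\xi\}}\in J$, and choose $\delta\in S_a$ outside all these sets. Each such $\xi$ is then $E_\delta$-equivalent to a member of $a$, which is impossible.

If $a\subseteq p$ and $(X,p)\in\mathbb C$, then $S_a\in X$. If also $S_a\notin J$, then $O(a)\in X$, and so $\operatorname{otp}O(a)<\varepsilon$.

Work in the extension by $\mathbb C$. For finite $u\subseteq\omega_1$ let $a_u=\{\alpha_\nu:\nu\in u\}$, and put
$$\mathcal K=\{u:a_u\text{ is rainbow and }S_{a_u}\notin J\}.$$
This family contains $\emptyset$ and is closed under subsets. For $u\in\mathcal K$, the set $\Phi(u)=\{\nu:\alpha_\nu\in O(a_u)\}$ has order type less than $\varepsilon$. We have two properties.

(i) If $u<\{\nu\}<v$, both $u\cup\{\nu\}$ and $u\cup v$ are in $\mathcal K$, and $\nu\notin\Phi(u\cup v)$, then $u\cup\{\nu\}\cup v\in\mathcal K$.

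(ii) If $u\in\mathcal K$ and $\Sigma\in V$ is stationary in $\omega_1$, then $\{\nu\in\Sigma:u\cup\{\nu\}\in\mathcal K\}$ is stationary.

In (i), freeness for $E_{\alpha_\nu}$ follows from $u\cup\{\nu\}\in\mathcal K$. The other requirements follow from $\alpha_\nu\notin O(a_{u\cup v})$. For (ii), apply Lemma 6.4 to $S_{a_u}$, and discard $\Phi(u)$ and the ordinals that are not above $u$.

We now use a variant of Todorcevic's forcing [To], with side conditions as in [ACS] and [GZ]. Let $\mathbb R$ consist of the pairs $(u,\mathcal N)$ such that

- $u\in\mathcal K$, and $\mathcal N$ is a finite $\in$-chain of countable elementary submodels of $H_{\omega_2}$;
- for any $\mu<\nu$ in $u$, some member of $\mathcal N$ contains $\mu$ but not $\nu$.

Order $\mathbb R$ by reverse inclusion in both coordinates.

**Claim.** *Let $M\prec H_\chi$ be countable, with $\mathbb R,\varepsilon\in M$. Every condition whose chain contains $M\cap H_{\omega_2}$ is $M$-generic.*

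*Proof.* Let $D\in M$ be dense, and let $r=(u\cup v,\mathcal N)\in D$ extend the given condition, where $u\subseteq M$ and $v\cap M=\emptyset$. Let $k=|v|$. Let $\mathcal F\in M\cap H_{\omega_2}$ be the set of increasing $k$-tuples $w$ above $u$ such that $(u\cup w,\mathcal N')\in D$ for some $\mathcal N'\supseteq\mathcal N\cap M$.

The tuple $v$ is in $\mathcal F$. Its entries lie outside $M$ and are separated by models containing $\mathcal F$. Write $Q$ for "there are uncountably many". Applying elementarity to each coordinate, from the last to the first, gives
$$Q\nu_1\cdots Q\nu_k\ \ (\nu_1,\dots,\nu_k)\in\mathcal F.$$
An uncountable subset of $\omega_1$ that belongs to $M$ meets $M$ in order type $M\cap\omega_1>\varepsilon$. So we can choose successive witnesses $\nu_i\in M$ for these quantifiers with
$$\nu_i\notin\Phi(u\cup\{\nu_1,\dots,\nu_{i-1}\}\cup v).$$
By (i), $u\cup\{\nu_1,\dots,\nu_i\}\cup v\in\mathcal K$ at each step.

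Let $w=\{\nu_1,\dots,\nu_k\}$, and let $(u\cup w,\mathcal N')\in D\cap M$ witness $w\in\mathcal F$. Then $(u\cup w\cup v,\mathcal N'\cup\mathcal N)$ extends both this condition and $r$. ∎

Let $\dot\Gamma$ name the union of the first coordinates of the $\mathbb R$-generic filter. Suppose we are given a condition $(u,\mathcal N)$, a name $\dot C$ for a club in $\omega_1$, and a stationary $\Sigma\in V$. By (ii), there is $M$ as in the Claim, containing these objects, such that $\nu=M\cap\omega_1\in\Sigma$ and $u\cup\{\nu\}\in\mathcal K$. Then $(u\cup\{\nu\},\mathcal N\cup\{M\cap H_{\omega_2}\})$ forces $\nu\in\dot C\cap\dot\Gamma\cap\Sigma$.

Thus $\Gamma$ meets every stationary $\Sigma\in V$ in a stationary set. Finally, shoot a club $C$ through $\Gamma$ with countable closed conditions. This preserves stationary subsets of $\Gamma$. So the three-step iteration preserves all stationary subsets of $\omega_1$ from $V$, and it forces that $\{\alpha_\nu:\nu\in C\}$ is rainbow.

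Apply (M4) to this iteration. We obtain in $V$ a continuous increasing sequence $\langle\alpha_\nu:\nu<\omega_1\rangle$ and a club $C\subseteq\omega_1$ such that every finite subset of $\{\alpha_\nu:\nu\in C\}$ is rainbow. This is a closed rainbow set of order type $\omega_1$. ∎

## References

- [ACS] U. Abraham, J. Cummings, C. Smyth, *Some results in polychromatic Ramsey theory*, J. Symbolic Logic 72 (2007).
- [B] J. Baumgartner, *A new class of order types*, Ann. Math. Logic 9 (1976).
- [BHM] J. Baumgartner, A. Hajnal, A. Máté, *Weak saturation properties of ideals*, in *Infinite and Finite Sets*, North-Holland, 1975.
- [CS] S. Cox, S. Shelah, *Club Chang's Conjecture*, arXiv:1809.09280.
- [FJ] Q. Feng, T. Jech, *Projective stationary sets and a strong reflection principle*, J. London Math. Soc. 58 (1998).
- [FMS] M. Foreman, M. Magidor, S. Shelah, *Martin's Maximum, saturated ideals, and non-regular ultrafilters I*, Ann. of Math. 127 (1988).
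- [FS] G. Fuchs, C. B. Switzer, *Iteration theorems for subversions of forcing classes*, arXiv:2006.13376.
- [GZ] S. Garti, J. Zhang, *Stationary and closed rainbow subsets*, Ann. Pure Appl. Logic 172 (2021), 102887.
- [J] R. Jensen, *Subcomplete forcing and $\mathcal L$-forcing*, in *E-recursion, Forcing and C\*-algebras*, World Scientific, 2014.
- [JZ] H. Jakob, J. Zhang, *A topological rainbow Ramsey theorem*, arXiv:2605.03828.
- [Sh] S. Shelah, *Proper and Improper Forcing*, 2nd ed., Springer, 1998.
- [Ta] A. Taylor, *Regularity properties of ideals and ultrafilters*, Ann. Math. Logic 16 (1979).
- [To] S. Todorcevic, *Forcing positive partition relations*, Trans. Amer. Math. Soc. 280 (1983).
- [TZ] S. Todorcevic, J. Zhang, *Strong colorings based on oscillations*, arXiv:2606.05790.
- [W] W. H. Woodin, *The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal*, de Gruyter, 1999.
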